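\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tcl}{cl}
\newcommand{\gf}{\varphi}
\newcommand{\cgf}{\check{\varphi}}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\so}[1]{\boldsymbol{\delta}_{#1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\RR}{\mathbb{R}}
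\newcommand{\cH}{\mathcal{H}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\op}{\mathrm{op}}

\title[Sublattices of lattices of regular closed sets]
{Sublattices of finite lattices of regular closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santocanale and Wehrung proved that the lattice $\Reg(P,\gf)$ of regular closed
subsets of a finite closure space of semilattice type is a bounded homomorphic
image of a free lattice as soon as it is semidistributive, and that this always
happens for the lattices $\Reg S$ and $\sR(G)$ attached to a finite
join-semilattice~$S$ and a finite graph~$G$. We strengthen these results to exact
descriptions of the sublattices. With all structures finite,
\begin{itemize}
\item[---] a lattice embeds into some $\Reg(P,\gf)$ of semilattice type, or
equivalently of poset type, if{f} it is congruence normal;
\item[---] an ortholattice embeds, as an ortholattice, into some $\Reg S$ if{f}
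it is a bounded homomorphic image of a free lattice;
\item[---] a lattice embeds into some $\sR(G)$ if{f} it is a bounded homomorphic
image of a free lattice.
\end{itemize}
Hence neither the $\Reg S$ nor the $\sR(G)$ satisfy a common nontrivial lattice
identity. Furthermore, every finite lattice embeds into the Dedekind-MacNeille
completion of the poset of regions of a central hyperplane arrangement. In any
fixed dimension $d\geq5$, those completions satisfy a nontrivial quasi-identity,
but no nontrivial identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

The permutohedron, that is, the weak order on a finite symmetric group, is a
bounded homomorphic image of a free lattice (from now on, \emph{bounded}). Yet
permutohedra are rather special among bounded lattices. Santocanale and Wehrung
found a finite bounded lattice that embeds into none of them~\cite{SWsub}, and
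later a nontrivial identity that holds in all of them~\cite{SWeq}.

In~\cite{SW}, the same authors placed the permutohedra among the ortholattices
$\Reg(P,\gf)$ of regular closed subsets of closure spaces. For a finite closure
space of \emph{semilattice type}, they showed that $\Reg(P,\gf)$ satisfies certain
quasi-identities $(\mathrm{RSD}_m)$, and that it is bounded whenever it is
semidistributive \cite[Theorems~10.4 and~11.3]{SW}. They also established the
boundedness of the lattices $\Reg S$, $\sR(G)$, and~$\sR(E)$ arising from a finite
join-semilattice~$S$, graph~$G$, or poset~$E$ (see
\cite[Theorems~12.2 and~14.9]{SW} and~\cite{SWext}).

Each of these results gives a necessary condition for being a sublattice of the
lattices in question. Our aim is to obtain conditions that are necessary and
sufficient. For finite structures, we prove the following.

\begin{itemize}
\item[---] The sublattices of the lattices $\Reg(P,\gf)$ of semilattice type are
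exactly Day's \emph{congruence normal} lattices, and the same holds for the wider
class of spaces of \emph{poset type} (cf. Theorem~\ref{T:CN}). In particular, the
implication from semidistributivity to boundedness extends to poset type, and to
all sublattices (cf. Corollary~\ref{C:SD}).

\item[---] Every bounded ortholattice embeds, as an ortholattice, into some
$\Reg S$ and into some $\sR(E)$ (cf. Theorems~\ref{T:Semil} and~\ref{T:Poset}).

\item[---] Every $\sR(E)$ is an interval of some $\sR(G)$. Hence the sublattices
of the $\Reg S$, those of the~$\sR(E)$, and those of the~$\sR(G)$ are exactly the
bounded lattices (cf. Theorem~\ref{T:Main}).
\end{itemize}

This answers \cite[Problem~8]{SW} in the negative: no nontrivial lattice identity
holds in all~$\Reg S$, or in all~$\sR(G)$. It also answers \cite[Problem~2]{SW},
on embedding bounded ortholattices, in the positive for semilattices. For graphs
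it does so for \emph{lattice} embeddings only; we do not know whether the
orthocomplementation can be preserved there.

We then turn to \cite[Problem~1]{SW}, which asks about the identities and
quasi-identities of the Dedekind-MacNeille completions of posets of regions of
central hyperplane arrangements. These lattices are pseudocomplemented
\cite[Corollary~6.4]{SW}.

\begin{itemize}
\item[---] Every finite lattice embeds into one of them
(cf. Theorem~\ref{T:All}).

\item[---] Every finite bounded lattice embeds into one arising from an
arrangement in~$\RR^5$, so there is no nontrivial identity in any dimension
$d\geq5$ (cf. Theorem~\ref{T:Five}).

\item[---] In every fixed dimension there is a nontrivial quasi-identity
(cf. Theorem~\ref{T:Quasi}).
\end{itemize}

The closest earlier result is in~\cite{SWeq}, where finite meet-semidistributive
lattices are embedded, as lattices, into~$\sR(E)$ for \emph{countable}
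posets~$E$, and where it is deduced that the~$\sR(E)$ satisfy no nontrivial
identity. In Theorem~\ref{T:Poset} the poset is finite and the
orthocomplementation is preserved. For lattices of \emph{all} closed sets, the
counterpart of Theorem~\ref{T:Semil} is due to Adaricheva~\cite{Adar} and
Repnitski\u{\i}~\cite{Repn}: the sublattices of subsemilattice lattices of finite
semilattices are the finite lower bounded lattices. For convex sets, see Wehrung
and Semenova~\cite{WeSe}. Congruence normality was studied for posets of regions
by Reading~\cite{Read}, and McConville~\cite{McCo} gave sufficient conditions for
a poset of clopen sets to be a bounded lattice. Our basic tool, as in those two
papers, is Day's theory of doublings.

\section{Basic concepts}\label{S:Basic}

\emph{All posets, graphs, closure spaces, and lattices to be embedded are finite.}
We write $\Ji K$ and $\Mi K$ for the sets of join- and meet-irreducible elements
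of a lattice~$K$, and $j_*$ (resp., $m^*$) for the lower cover of $j\in\Ji K$
(resp., the upper cover of $m\in\Mi K$). If~$K$ is semidistributive and
$j\in\Ji K$, there is a largest element~$\kappa(j)$ above~$j_*$ and not
above~$j$. It is meet-irreducible, and~$j$ is the least element
below~$\kappa(j)^*$ and not below~$\kappa(j)$ (cf. \cite[Chapter~II]{FJN}). In an
ortholattice, $x\perp y$ means that $x\leq y^\perp$.

For a (possibly empty) order-convex subset~$C$ of~$K$, let
$K[C]=(K\setminus C)\cup(C\times\set{0,1})$, with its projection~$\pi$ onto~$K$.
Let $u\leq v$ hold if $\pi(u)\leq\pi(v)$, unless $u\in C\times\set{1}$ and
$v\in C\times\set{0}$. Then~$K[C]$ is a lattice, obtained by \emph{doubling}~$C$,
and~$\pi$ is a homomorphism. By Day~\cite{Day94}, a lattice is \emph{congruence
normal} if{f} it arises from the one-element lattice by a sequence of such
doublings; we take this as the definition. We shall use the following results of
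Day (see also~\cite{FJN}).

\begin{itemize}
\item[(D1)] A finite lattice is bounded if{f} it arises from the one-element
lattice by doubling intervals, if{f} it is congruence normal and semidistributive
\cite{Day79,Day94}.

\item[(D2)] In a finite bounded lattice~$K$, the congruences~$\theta_j$ generated
by the pairs $(j_*,j)$, for $j\in\Ji K$, are pairwise distinct~\cite{Day79}.

\item[(D3)] The finite bounded lattices generate the variety of all
lattices~\cite{Day77}.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{L:Sub}
Congruence normality and boundedness both pass to sublattices. Every bounded
lattice is a sublattice of a bounded ortholattice.
\end{lemma}

\begin{proof}
Let~$M$ be a sublattice of~$K[C]$, and let~$C_0$ consist of the elements of
$K_0=\pi[M]$ with two preimages in~$M$. Let $x\leq y\leq z$ with $x,z\in C_0$ and
$y=\pi(u)$, where $u\in M$. Then $y\in C$, and both $u\wedge(z,0)=(y,0)$ and
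$u\vee(x,1)=(y,1)$ belong to~$M$. So~$C_0$ is convex in~$K_0$. If $u,v\in M$
satisfy $\pi(u)\leq\pi(v)$ and $u\nleq v$, then $u\wedge v$ and $u\vee v$ witness
that $\pi(u),\pi(v)\in C_0$. Hence $M\cong K_0[C_0]$. The first statement follows
by induction and~(D1).

Adding new bounds to the disjoint union of~$K$ and~$K^\op$ gives an ortholattice.
If~$K$ is bounded, that ortholattice arises from the four-element Boolean lattice
by doubling intervals.
\end{proof}

A \emph{closure space} $(P,\gf)$ is a set with a closure operator such that
$\gf(\es)=\es$. For $X\subseteq P$ we set $X^\perp=\gf(P\setminus X)$ and
$\cgf(X)=P\setminus X^\perp$. The \emph{regular closed} sets, defined by
$X=\gf\cgf(X)$, that is, $X=X^{\perp\perp}$, form an ortholattice $\Reg(P,\gf)$
in which $X\vee Y=\gf(X\cup Y)$ (cf. \cite[Section~3]{SW}).

A \emph{minimal covering} of $p\in P$ is a minimal set~$X$ with $p\in\gf(X)$. When
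$P$ is a poset, the space has \emph{poset type} (resp., \emph{semilattice type})
if each~$p$ is an upper bound (resp., the join) of each of its minimal coverings.
Three kinds of spaces of semilattice type will concern us
(cf. \cite[Examples~7.9 and~7.10, Proposition~14.1]{SW}).

\begin{itemize}
\item[---] A join-semilattice~$S$, possibly empty, with closure under nonempty
joins. This gives~$\Reg S$.

\item[---] For a poset~$E$, the set $\so{E}=\setm{(u,v)\in E^2}{u<v}$, ordered by
containment of the intervals $[u,v]$, with the transitive closure~$\tau$. This
gives~$\sR(E)$.

\item[---] For a graph~$G$, the set~$\so{G}$ of nonempty connected sets of
vertices, ordered by containment, where $\tcl(X)$ consists of the members
of~$\so{G}$ that are disjoint unions of members of~$X$. This gives~$\sR(G)$.
\end{itemize}

A lower subset~$Q$ of a space of poset type is again such a space, with
$\gf_Q(X)=\gf(X)\cap Q$. The minimal coverings of elements of~$Q$ lie in~$Q$, so
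\begin{equation}\label{Eq:Local}
\gf(X)\cap Q=\gf_Q(X\cap Q)\,,\quad\text{for all }X\subseteq P\,.
\end{equation}
Note also that $\gf(\gf_Q(X))=\gf(X)$ whenever $X\subseteq Q$.

\section{Closure spaces of poset type and congruence normality}\label{S:CN}

We first show that adding a maximal point to a closure space amounts to a doubling.

\begin{lemma}\label{L:Double}
Let~$p$ be a maximal element in a closure space $(P,\gf)$ of poset type, and set
$Q=P\setminus\set{p}$ and $M=\Reg(Q,\gf_Q)$. Then the set
\[
C_p=\setm{X\in M}{p\notin\gf(X)\text{ and }p\notin\gf(X^\perp)}\,,
\]
where~$X^\perp$ is evaluated in~$M$, is convex, and $\Reg(P,\gf)\cong M[C_p]$.
\end{lemma}

\begin{proof}
The set~$C_p$ is the intersection of a lower subset and an upper subset of~$M$.
By~\eqref{Eq:Local}, the trace on~$Q$ of a regular closed set belongs to~$M$.
Conversely, let $Y\subseteq P$ have trace $X\in M$. Then $\gf\cgf(Y)\cap Q=X$.
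Moreover, $p\in\cgf(Y)$ if{f} $p\in Y$ and $p\notin\gf(X^\perp)$, while
$p\in\gf\cgf(Y)$ if{f} $p\in\cgf(Y)$ or $p\in\gf(X)$. Hence
\begin{align*}
X\in\Reg(P,\gf)&\iff p\notin\gf(X)\,,\\
X\cup\set{p}\in\Reg(P,\gf)&\iff p\in\gf(X)\text{ or }p\notin\gf(X^\perp)\,.
\end{align*}
So~$X$ has two regular closed lifts if $X\in C_p$, and exactly one otherwise.

Let $X\subseteq X'$ in~$M$. A lift of~$X$ can fail to be contained in a lift
of~$X'$ only if these lifts are $X\cup\set{p}$ and~$X'$. In that case we get, in
turn, $p\notin\gf(X')$, $p\notin\gf(X)$, $p\notin\gf(X^\perp)$, and
$p\notin\gf((X')^\perp)$. Thus $X,X'\in C_p$, and the ordering is that
of~$M[C_p]$.
\end{proof}

\begin{theorem}\label{T:CN}
For a finite lattice~$K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ embeds into $\Reg(P,\gf)$ for a finite closure space of semilattice
type;
\item[(ii)] $K$ embeds into $\Reg(P,\gf)$ for a finite closure space of poset type;
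\item[(iii)] $K$ is congruence normal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows from
Lemmas~\ref{L:Double} and~\ref{L:Sub}.

(iii)$\Rightarrow$(i). Let $f\colon K\hookrightarrow\Reg(Q,\psi)$ with $(Q,\psi)$
of semilattice type, and let $C\subseteq K$ be nonempty and convex. It suffices to
show that~$K[C]$ satisfies~(i). Denote by~$C^{\downarrow}$ and~$C^{\uparrow}$ the
lower and upper subsets generated by~$C$, so that
$C=C^{\downarrow}\cap C^{\uparrow}$.

Form $Q'=Q\cup\set{s,t}$ by adding two points comparable to nothing else, and
$P=Q'\cup\set{p}$ by adding a largest element. For $X\subseteq P$, let~$\gf(X)$
consist of $X\cup\psi(X\cap Q)$, together with~$p$ in any of the following cases:
\begin{itemize}
\item[---] $s,t\in X$;
\item[---] $s\in X$ and $f(y)\subseteq\psi(X\cap Q)$ for some
$y\in K\setminus C^{\downarrow}$;
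\item[---] $t\in X$ and $f(y)^\perp\subseteq\psi(X\cap Q)$ for some
$y\in K\setminus C^{\uparrow}$.
\end{itemize}
This defines a closure operator. In the second case $y\neq0$, so $f(y)\neq\es$; in
the third case $y\neq1$, so $f(y)^\perp\neq\es$. Hence a minimal covering of~$p$,
other than~$\set{p}$, has at least two elements, one of which is~$s$ or~$t$. Its
only upper bound is then~$p$. Joins existing in~$Q$ remain joins in~$P$, so
$(P,\gf)$ has semilattice type.

The map $f'\colon x\mapsto f(x)\cup\set{s}$ embeds~$K$ into
$M=\Reg(Q',\gf_{Q'})\cong\Reg(Q,\psi)\times\Pow\set{s,t}$, and
$f'(x)^\perp=f(x)^\perp\cup\set{t}$. Now $p\notin\gf(f'(x))$ if{f}
$x\in C^{\downarrow}$, and $p\notin\gf(f'(x)^\perp)$ if{f} $x\in C^{\uparrow}$.
Thus $f'(x)\in C_p$ if{f} $x\in C$, and the preimage of~$f'[K]$ in
$M[C_p]\cong\Reg(P,\gf)$ is a sublattice isomorphic to~$K[C]$.
\end{proof}

By~(D1), we obtain the following extension of \cite[Theorem~11.3]{SW}.

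\begin{corollary}\label{C:SD}
For a finite closure space $(P,\gf)$ of poset type, every semidistributive
sublattice of $\Reg(P,\gf)$ is bounded.
\end{corollary}

For instance, the semidistributive unbounded lattice of \cite[Example~11.4]{SW}
embeds into no such $\Reg(P,\gf)$, although it satisfies every $(\mathrm{RSD}_m)$
by \cite[Proposition~10.5]{SW}.

\section{Join-irreducible elements in bounded ortholattices}\label{S:Ji}

In Theorem~\ref{T:CN} we were free to prescribe the coverings of each new point.
In a semilattice, a poset, or a graph they are imposed on us, and we need finer
information about the lattice to be embedded.

Throughout Sections~\ref{S:Ji}--\ref{S:Poset}, $L$ is a finite bounded
ortholattice. For $j\in\Ji L$, the \emph{rank}~$\rho(j)$ is the number of lattice
congruences of~$L$ containing~$\theta_j$. We set
\[
\tj=\kappa(j)^\perp\,,\qquad
\Gamma(j)=\setm{k\in\Ji L}{k<j\text{ and }\rho(k)<\rho(j)}\,,\qquad
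a_j=\bigvee\Gamma(j)\,.
\]

\begin{lemma}\label{L:Key}
\hfill
\begin{enumerate}
\item[(i)] The map $j\mapsto\tj$ is a rank-preserving involution of~$\Ji L$.

\item[(ii)] For all $j\in\Ji L$ and all $x\in L$,
\begin{equation}\label{Eq:Key}
j\leq x\iff(a_j\leq x\text{ and }x\not\perp\tj)\,.
\end{equation}

\item[(iii)] Every atom~$s$ is join-prime, and for each $x\in L$ exactly one of
$s\leq x$ and $x\perp s$ holds.

\item[(iv)] If $j\in\Ji L$ is not an atom, then~$a_j$ and~$a_{\tj}$ are nonzero
and orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). As~$j$ is the least element below~$\kappa(j)^*$ and not below~$\kappa(j)$,
the element~$j^\perp$ is the largest one above~$\tj_*$ and not above~$\tj$. Thus
$\kappa(\tj)^\perp=j$. The intervals $[j_*,j]$ and $[\kappa(j),\kappa(j)^*]$ are
perspective, so the automorphism of the congruence lattice induced
by $x\mapsto x^\perp$ sends~$\theta_j$ to~$\theta_{\tj}$.

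(ii). Note that $x\perp\tj$ if{f} $x\leq\kappa(j)$. This gives the direct
implication.

The congruence~$\theta_j$ is join-irreducible in the distributive lattice of all
congruences, so there is a largest congruence~$\equiv$ not containing it. We check
by induction on $y\leq j_*$ that $y\vee a_j\equiv a_j$. The induction step is clear
if~$y$ is a join of smaller elements, and also if $y\in\Ji L$ and $y\equiv y_*$.
In the remaining case, $y\in\Ji L$ and~$\theta_y$ contains~$\theta_j$, properly
by~(D2). Then $y\in\Gamma(j)$, so $y\leq a_j$. Taking $y=j_*$, we get
$a_j\equiv j_*$.

Now let $a_j\leq x$ and $j\nleq x$. Then $a_j\leq x\wedge j\leq j_*$, whence
\[
(x\vee j_*)\wedge j\equiv x\wedge j\equiv j_*\not\equiv j\,.
\]
Therefore $j\nleq x\vee j_*$, and so $x\leq\kappa(j)$.

(iii). Atoms are join-prime by meet-semidistributivity. Apply this to
$x\vee x^\perp=1$, and use $x\wedge x^\perp=0$.

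(iv). If $a_j=0$, then~$j$ is join-prime by~\eqref{Eq:Key}. Every $x<j$ then
satisfies $x<j\leq x^\perp$, so $x=0$, and~$j$ is an atom. By~(iii), every atom~$s$
satisfies $\kappa(s)=s^\perp$, that is, $\tilde{s}=s$. Hence, if~$j$ is not an
atom, neither is~$\tj$, and both~$a_j$ and~$a_{\tj}$ are nonzero. Finally,
$a_j\leq j_*\leq\kappa(j)=\tj^\perp\leq a_{\tj}^\perp$.
\end{proof}

\section{One-point extensions of representations}\label{S:Ext}

\begin{definition}\label{D:Rep}
A \emph{representation} of~$L$ in a closure space $(P,\gf)$ is a map
$h\colon L\to\Pow P$ such that
\begin{equation}\label{Eq:Rep}
h(x\vee y)=\gf(h(x)\cup h(y))\quad\text{and}\quad
h(x^\perp)=\gf(P\setminus h(x))\,,\quad\text{for all }x,y\in L\,.
\end{equation}
A subset~$Z$ of~$P$ \emph{detects} an element $a\in L$ if, for all $x\in L$,
\[
Z\cap h(x)=\es\iff x\perp a\,.
\]
\end{definition}

The second equation in~\eqref{Eq:Rep} yields $h(x)=h(x)^{\perp\perp}$, so
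representations are the same as ortholattice homomorphisms $L\to\Reg(P,\gf)$. We
shall use two simple observations.

\begin{itemize}
\item[(R1)] If every $j\in\Ji L$ is detected by some subset, then~$h$ is
one-to-one. Indeed, $h(x)$ then determines the join-irreducible elements
below~$x^\perp$.

\item[(R2)] If a space of poset type is a union of lower subsets, then
representations in those subsets which agree on the overlaps glue to a
representation in the whole space. This follows from~\eqref{Eq:Local}.
\end{itemize}

For the rest of this section, let~$p$ be a maximal element of a space $(P,\gf)$ of
poset type, and let~$h$ be a representation of~$L$ in $Q=P\setminus\set{p}$. Set
\[
F=\setm{x\in L}{p\in\gf(h(x))}\,,\qquad
C=\setm{x\in L}{x\notin F\text{ and }x^\perp\notin F}\,.
\]
The set~$F$ is an upper subset of~$L$. We call~$C$ the \emph{undecided set}. For
$W\subseteq C$, let $h_W(x)=h(x)\cup\set{p}$ if $x\in F\cup W$, and $h_W(x)=h(x)$
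otherwise.

\begin{lemma}\label{L:Ext}
The map~$h_W$ is a representation of~$L$ in~$P$, provided that
\begin{enumerate}
\item[(a)] for each $x\in C$, exactly one of~$x$ and~$x^\perp$ belongs to~$W$;
\item[(b)] $F\cup W$ is an upper subset of~$L$;
\item[(c)] $x\vee y\in W$ implies that $x\in W$ or $y\in W$.
\end{enumerate}
In particular, if $C=\es$, then~$h_\es$ is a representation.
\end{lemma}

\begin{proof}
By~\eqref{Eq:Local}, we only need to check~\eqref{Eq:Rep} at the point~$p$. First,
$p$ belongs to $\gf(h_W(x)\cup h_W(y))$ if{f} $x\in F\cup W$, or $y\in F\cup W$,
or $x\vee y\in F$. By~(b) and~(c), this means that $x\vee y\in F\cup W$.

Next, $p\in\gf(P\setminus h_W(x))$ if{f} $x\notin F\cup W$ or $x^\perp\in F$. We
must compare this with the condition $x^\perp\in F\cup W$. If $x^\perp\in F$, both
hold. If $x^\perp\notin F$ and $x\in F$, both fail. If $x\in C$, they are
equivalent by~(a).
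\end{proof}

The next lemma is the induction step of both our constructions.

\begin{lemma}\label{L:Step}
Let $j\in\Ji L$ be a non-atom, and set $a=a_j$ and $c=a_{\tj}$. If the undecided
set is $[a,c^\perp]\cup[c,a^\perp]$, then~$h$ extends to a representation in~$P$
for which $Z\cup\set{p}$ detects~$j$ whenever $Z\subseteq Q$ detects~$a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Key}(iv), the two intervals are nonempty, and no element of one is
comparable to an element of the other (otherwise $a\leq a^\perp$ or
$c\leq c^\perp$). Set $W=[j,c^\perp]\cup[\tj,a^\perp]$. We verify (a)--(c). As
the setting is symmetric in~$j$ and~$\tj$, we treat the first interval only.

(a). If $x\in[a,c^\perp]$, then, by~\eqref{Eq:Key}, exactly one of $j\leq x$ and
$\tj\leq x^\perp$ holds.

(b). Let $x\in[j,c^\perp]$ and $x\leq y\notin F$. From
$y^\perp\leq x^\perp\notin F$ we get $y\in C$. Hence $y\in[a,c^\perp]$, and so
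$y\in[j,c^\perp]$.

(c). Let $x\vee y\in[j,c^\perp]$. Then $x\vee y\not\perp\tj$, so we may assume that
$\tj\nleq x^\perp$. Since $c\leq x^\perp$, applying~\eqref{Eq:Key} to~$\tj$
and~$x^\perp$ gives $x^\perp\perp j$, that is, $j\leq x$. Thus $x\in W$.

So~$h_W$ is a representation. Let $Z\subseteq Q$ detect~$a$. If $x\not\perp a$,
then $x\not\perp j$ and~$h_W(x)$ meets~$Z$. Suppose that $x\perp a$, so
that~$h_W(x)$ misses~$Z$. As $a^\perp\in C$, we have $x\notin F$; moreover,
$j\nleq x$. Hence $p\notin h_W(x)$ if{f} $\tj\nleq x$. By~\eqref{Eq:Key} applied
to~$j$ and~$x^\perp$, this holds if{f} $x\perp j$.
\end{proof}

\section{Embedding bounded ortholattices: semilattices}\label{S:Semil}

A \emph{model} is a finite join-semilattice~$S$ with a representation~$h_S$ of~$L$
in~$S$. The empty semilattice is a model. A model~$T$ \emph{extends}~$S$ if~$S$ is
an ideal of~$T$ (possibly empty) and $h_T(x)\cap S=h_S(x)$ for all~$x$. If, in
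addition, $T\setminus S$ detects a nonzero element~$a$, we call~$T$ a \emph{test
for~$a$ over~$S$}. Then $T\neq S$, because $1\not\perp a$.

Let $T_1,\dots,T_n$, where $n\geq2$, be proper extensions of~$S$. After renaming,
any two of them intersect in~$S$. Their \emph{amalgam} is the poset
$T=T_1\cup\dots\cup T_n\cup\set{p}$, where~$p$ is a new largest element and no
other relations are added. It is a join-semilattice in which each~$T_i$ is an
ideal, and in which $u\vee v=p$ for $u\in T_i\setminus S$ and
$v\in T_k\setminus S$ with $i\neq k$. By~(R2), the formula
$h(x)=\bigcup_ih_{T_i}(x)$ defines a representation in $T\setminus\set{p}$. In the
notation of Section~\ref{S:Ext},
\begin{equation}\label{Eq:Amalg}
x\in F\iff h(x)\text{ meets at least two of the sets }T_i\setminus S\,.
\end{equation}
Each $T_i\setminus S$ meets~$h(x)$ or~$h(x^\perp)$. Therefore, \emph{if $n\geq3$,
then the undecided set is empty}, and~$h_\es$ makes~$T$ a model extending
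each~$T_i$. We shall use amalgams of three models to move and combine tests, and
amalgams of two models to create new ones.

\begin{lemma}\label{L:Tests}
Let~$S$ be a model and let $a,b\in L\setminus\set{0}$.
\begin{enumerate}
\item[(i)] If~$a$ has a test over~$S$, then it has a test over every
extension~$S'$ of~$S$.
\item[(ii)] If~$a$ and~$b$ have tests over~$S$, then so does $a\vee b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We may assume that $S'\neq S$. Let~$T$ be the amalgam, over~$S$, of~$S'$ and
two copies~$T_1$, $T_2$ of a test for~$a$. If $x\not\perp a$, then~$h_T(x)$ meets
$T_1\setminus S$. If $x\perp a$, then it misses $T_1\setminus S$ and
$T_2\setminus S$, hence also~$p$ by~\eqref{Eq:Amalg}. Thus $T\setminus S'$
detects~$a$.

(ii). Let~$T$ be the amalgam of a test for~$a$ and two copies of a test for~$b$.
The set~$h_T(x)$ misses all three sets $T_i\setminus S$ if{f} $x\perp a\vee b$,
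and in that case it misses~$p$ as well.
\end{proof}

\begin{lemma}\label{L:Testable}
For each $j\in\Ji L$, every model has an extension over which~$j$ has a test.
\end{lemma}

\begin{proof}
We argue by induction on~$\rho(j)$. Let~$S$ be a model.

If~$j$ is an atom, add a new largest element~$p$ to~$S$. Then $F=\es$ and $C=L$. By
Lemma~\ref{L:Key}(iii), the set $W=[j,1]$ satisfies the conditions of
Lemma~\ref{L:Ext}, and~$\set{p}$ detects~$j$.

Otherwise, $a=a_j$ and $c=a_{\tj}$ are nonempty joins of join-irreducible elements
of rank less than~$\rho(j)$. By the induction hypothesis and Lemma~\ref{L:Tests},
we may replace~$S$ by an extension over which there are tests~$T_1$ for~$a$
and~$T_2$ for~$c$. Form their amalgam~$T$. By~\eqref{Eq:Amalg}, an element~$x$ is
undecided if{f}
\[
(x\perp a\text{ or }x\perp c)\quad\text{and}\quad(a\leq x\text{ or }c\leq x)\,.
\]
As~$a$ and~$c$ are nonzero, the undecided set is $[a,c^\perp]\cup[c,a^\perp]$. By
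Lemma~\ref{L:Step}, $T$ becomes a model in which
$(T_1\setminus S)\cup\set{p}=T\setminus T_2$ detects~$j$. So~$T$ is a test for~$j$
over the extension~$T_2$ of~$S$.
\end{proof}

\begin{theorem}\label{T:Semil}
Every finite bounded ortholattice embeds, as an ortholattice, into $\Reg S$ for
some finite join-semilattice~$S$.
\end{theorem}

\begin{proof}
A set that detects~$j$ in a model still does so in every extension. Start from the
empty model, apply Lemma~\ref{L:Testable} to each $j\in\Ji L$ in turn, passing each
time to the resulting test, and use~(R1).
\end{proof}

\section{Embedding bounded ortholattices: posets}\label{S:Poset}

A \emph{left test} for $a\in L$ is a finite poset~$E$ with a least element~$z$,
together with a representation of~$L$ in~$\so{E}$ for which
$\set{z}\times(E\setminus\set{z})$ detects~$a$. Reversing the ordering and all
pairs turns it into a \emph{right test}: there is then a largest element~$z'$, and
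$(E\setminus\set{z'})\times\set{z'}$ detects~$a$.

Given left tests~$E_i$ for elements~$b_i$, form their \emph{wedge}~$E$ by
identifying the least elements in their disjoint union. Then~$\so{E}$ is the
disjoint union of its lower subsets~$\so{E_i}$. By~(R2), the wedge is a left test
for $\bigvee_ib_i$.

\begin{lemma}\label{L:Left}
Every $j\in\Ji L$ has a left test.
\end{lemma}

\begin{proof}
We argue by induction on~$\rho(j)$. For an atom~$j$, take a two-element chain, and
let~$h(x)$ contain its only pair if{f} $j\leq x$.

Otherwise, set $a=a_j$ and $c=a_{\tj}$, and pick atoms $s\leq a$ and $t\leq c$.
From the induction hypothesis, by taking wedges, we get a left test $(E_1,h_1)$
for~$a$, with least element~$z$, and a right test $(E_2,h_2)$ for~$c$, with largest
element~$z'$. Order the disjoint union $E=E_1\cup E_2$ by making~$z$ least and~$z'$
largest, with no further relations. Then $p=(z,z')$ is the largest element
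of~$\so{E}$, and $Q=\so{E}\setminus\set{p}$ is the disjoint union
of~$\so{E_1}$, $\so{E_2}$, and the sets
\[
B_1=(E_1\setminus\set{z})\times\set{z'}\,,\qquad
B_2=\set{z}\times(E_2\setminus\set{z'})\,.
\]
Let~$h(x)$ consist of $h_1(x)\cup h_2(x)$, together with all of~$B_1$ if $t\leq x$,
and all of~$B_2$ if $s\leq x$.

Every subdivision of a pair in~$\so{E_i}$ stays in~$\so{E_i}$, and every
subdivision of a pair in~$B_i$ has a step in~$B_i$. Hence, if $X\subseteq Q$
contains all or none of each~$B_i$, then its closure in~$Q$ is
$X\cup\tau(X\cap\so{E_1})\cup\tau(X\cap\so{E_2})$. Together with
Lemma~\ref{L:Key}(iii), this shows that~$h$ is a representation in~$Q$.

Now $p\in\tau(h(x))$ if{f}~$h(x)$ contains both $(z,u)$ and $(u,z')$ for some~$u$.
Thus
\[
x\in F\iff(t\leq x\text{ and }x\not\perp a)\text{ or }
(s\leq x\text{ and }x\not\perp c)\,.
\]
If $s,t\leq x$, then $x\in F$; if $s,t\leq x^\perp$, then $x^\perp\in F$. If
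$s\leq x$ and $t\leq x^\perp$, then~$x$ is undecided if{f} $x\perp c$ and
$a\leq x$. The last case is symmetric. So the undecided set is
$[a,c^\perp]\cup[c,a^\perp]$.

Since $x\perp a$ implies that $s\nleq x$, the set
$Z=(\set{z}\times(E_1\setminus\set{z}))\cup B_2$ detects~$a$. By
Lemma~\ref{L:Step}, $h$ extends to a representation in~$\so{E}$ for which
$Z\cup\set{p}=\set{z}\times(E\setminus\set{z})$ detects~$j$.
\end{proof}

Applying~(R1) to the wedge of left tests for all $j\in\Ji L$, we obtain the
following.

\begin{theorem}\label{T:Poset}
Every finite bounded ortholattice embeds, as an ortholattice, into $\sR(E)$ for
some finite poset~$E$.
\end{theorem}

\section{From posets to graphs}\label{S:Graph}

A linear functional singles out a face of the permutohedron, and with it an
interval of the weak order. We use the same device in~$\sR(G)$.

\begin{proposition}\label{P:Graph}
Let~$E$ be a finite poset. Let~$G$ be the graph whose vertices are the upper
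subsets of~$E$, two of them being adjacent if they differ in exactly one element.
Then~$\sR(E)$ is isomorphic to an interval of~$\sR(G)$.
\end{proposition}

\begin{proof}
For $u\in E$, let $e_u\in\RR^G$ be the characteristic function of
$\setm{U\in G}{u\in U}$. Evaluation at the principal upper
subsets~${\uparrow}v$ shows that the~$e_u$ are linearly independent. Let~$V$ be the
space of all $\sum_uc_ue_u$ with $\sum_uc_u=0$. For $(u,v)\in\so{E}$, the set
\[
D(u,v)=\setm{U\in G}{u\notin U\text{ and }v\in U}
\]
has characteristic function $e_v-e_u\in V$. It is a nonempty interval in the
lattice of upper subsets of~$E$, so it is connected. We thus get a one-to-one map
$D\colon\so{E}\to\so{G}$.

\begin{sclaim}
If the characteristic function~$\chi$ of $X\in\so{G}$ belongs to~$V$, then~$X$ is
in the range of~$D$.
\end{sclaim}

\begin{proof}[Proof of Claim]
Write $\chi=\sum_uc_ue_u$. Suppose that~$u$ and~$v$ are incomparable, with
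$c_u,c_v\neq0$. Then $U=({\uparrow}u\cup{\uparrow}v)\setminus\set{u,v}$ is an upper
subset, and it remains so after adding~$u$, $v$, or both. Hence the four numbers
$\chi(U)$, $\chi(U)+c_u$, $\chi(U)+c_v$, $\chi(U)+c_u+c_v$ all lie in $\set{0,1}$,
which is impossible.

So the elements with nonzero coefficient form a chain $u_1<\dots<u_n$. The numbers
$\chi({\uparrow}u_i)=c_{u_i}+\dots+c_{u_n}$ lie in $\set{0,1}$, consecutive ones
differ, the first is~$0$, and the last is~$1$. Hence~$n$ is even and
$c_{u_i}=(-1)^i$, so~$X$ is the disjoint union of the sets $D(u_{2i-1},u_{2i})$.
For $i<k$, the members of $D(u_{2i-1},u_{2i})$ contain both~$u_{2i}$
and~$u_{2k-1}$, while those of $D(u_{2k-1},u_{2k})$ contain neither. Thus no edge
joins these two sets. As~$X$ is connected, $n=2$.
\end{proof}

Choose a linear functional on~$\RR^G$ that vanishes on~$V$, but on none of the
finitely many characteristic functions outside~$V$. Call its value at the
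characteristic function of~$X$ the \emph{weight} of~$X$. By the Claim, $\so{G}$ is
partitioned into the range of~$D$ and the sets~$\Delta^+$ and~$\Delta^-$ of all
members of positive and of negative weight, respectively. We show that
\begin{equation}\label{Eq:Weight}
\tcl(\Delta^\pm\cup D[Y])=\Delta^\pm\cup D[\tau(Y)]\,,
\quad\text{for all }Y\subseteq\so{E}\,.
\end{equation}
The right side is contained in the left side, because $D(u,w)$ is the disjoint
union of $D(u,v)$ and $D(v,w)$ whenever $u<v<w$. Conversely, let~$X$ belong to the
left side but not to~$\Delta^\pm$. Weights are additive, so $X=D(u,v)$ is a
disjoint union of sets $D(u_i,v_i)$ with $(u_i,v_i)\in Y$. Then
$e_v-e_u=\sum_i(e_{v_i}-e_{u_i})$. In the acyclic directed graph with edges
$(u_i,v_i)$, some edge therefore leaves~$u$, and every vertex other than~$v$ that
is entered by an edge is also left by one. A maximal path from~$u$ thus ends
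at~$v$, whence $(u,v)\in\tau(Y)$.

By~\eqref{Eq:Weight}, $(\Delta^\pm\cup D[Y])^\perp=\Delta^\mp\cup D[Y^\perp]$. Hence
$\Delta^+\cup D[Y]$ is regular closed if{f}~$Y$ is. Therefore,
$Y\mapsto\Delta^+\cup D[Y]$ is an order-isomorphism from~$\sR(E)$ onto the interval
$[\Delta^+,\so{G}\setminus\Delta^-]$ of~$\sR(G)$.
\end{proof}

\begin{theorem}\label{T:Main}
For a finite lattice~$K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is a bounded homomorphic image of a free lattice;
\item[(ii)] $K$ embeds into $\Reg S$ for a finite join-semilattice~$S$;
\item[(iii)] $K$ embeds into $\sR(E)$ for a finite poset~$E$;
\item[(iv)] $K$ embeds into $\sR(G)$ for a finite graph~$G$.
\end{enumerate}
In~\textup{(iv)}, $G$ can be taken to be the covering graph of a distributive
lattice.
\end{theorem}

\begin{proof}
The lattices in (ii)--(iv) are bounded, by \cite[Theorems~12.2 and~14.9]{SW} and
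\cite{SWext}, and so are their sublattices. Conversely, embed a bounded~$K$ into a
bounded ortholattice (Lemma~\ref{L:Sub}), and apply Theorems~\ref{T:Semil}
and~\ref{T:Poset} and Proposition~\ref{P:Graph}.
\end{proof}

In view of~(D3), this settles \cite[Problem~8]{SW}.

\begin{corollary}\label{C:NoId}
A lattice identity that holds in $\Reg S$ for every finite join-semilattice~$S$, or
in~$\sR(G)$ for every finite graph~$G$, holds in all lattices.
\end{corollary}

\section{Sublattices of completed posets of regions}\label{S:Hyp}

For a central hyperplane arrangement~$\cH$ with base region~$B$, denote by
$\DM(\cH,B)$ the Dedekind-MacNeille completion of the poset of regions
$\Pos(\cH,B)$. For a finite set~$E$ of points, let $\conv_E(X)=\conv(X)\cap E$. By
\cite[Theorem~6.2 and Remark~6.6]{SW}, \emph{the lattices $\DM(\cH,B)$ with~$\cH$
in~$\RR^d$ are, up to isomorphism, the lattices $\Reg(E,\conv_E)$ with~$E$ a finite
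subset of~$\RR^{d-1}$}.

We shall arrange that, within one interval of $\Reg(E,\conv_E)$, joins and meets
are governed by two unrelated closure operators.

\begin{definition}\label{D:Real}
A closure operator~$\psi$ on a finite set~$N$ is \emph{realizable in~$\RR^e$} if
there are a one-to-one map $f\colon N\to\RR^e$ and a nonempty finite set
$A\subseteq\RR^e$ such that, for all $X\subseteq N$ and all $n\in N\setminus X$,
\begin{itemize}
\item[---] if $n\notin\psi(X)$, then $f(n)\notin\conv(A\cup f[X])$;
\item[---] if $n\in\psi(X)$, then~$f(n)$ is a convex combination of points of~$A$
and of~$f[X]$ in which~$A$ has positive total weight.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:Product}
Let~$\psi_1$ and~$\psi_2$ be closure operators on~$N$, realizable in~$\RR^{e_1}$
and~$\RR^{e_2}$ respectively, where $e_1,e_2\geq1$. Let~$K$ be a lattice, and let
$h_1,h_2\colon K\to\Pow N$ be one-to-one maps such that, for all $x,y\in K$,
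\begin{align}
h_1(x\vee y)&=\psi_1(h_1(x)\cup h_1(y))\,,&
h_2(x\wedge y)&=\psi_2(h_2(x)\cup h_2(y))\,,\label{Eq:G1}\\
h_1(x)&=\psi_1(N\setminus h_2(x))\,,&
h_2(x)&=\psi_2(N\setminus h_1(x))\,.\label{Eq:G2}
\end{align}
Then~$K$ embeds into $\Reg(E,\conv_E)$ for some finite $E\subseteq\RR^{e_1+e_2}$.
\end{lemma}

\begin{proof}
Let $(f_i,A_i)$ realize~$\psi_i$, and identify each $n\in N$ with
$(f_1(n),f_2(n))$. For $r>0$, set
\[
B_1=A_1\times\set{-r,r}^{e_2}\,,\qquad B_2=\set{-r,r}^{e_1}\times A_2\,,\qquad
E=N\cup B_1\cup B_2\,.
\]
We claim that, for large~$r$, this union is disjoint and
\begin{equation}\label{Eq:Conv}
\conv_E(B_i\cup X)=B_i\cup\psi_i(X)\,,\quad
\text{for all }X\subseteq N\text{ and }i\in\set{1,2}\,.
\end{equation}
Take $i=1$. By projecting onto the first factor, we see that the left side contains
no point of $N\setminus\psi_1(X)$ and, for large~$r$, no point of~$B_2$. Let
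$n\in\psi_1(X)\setminus X$, and write $f_1(n)$ as a convex combination
$\alpha a+\sum_{m\in X}\alpha_mf_1(m)$ with $a\in\conv(A_1)$ and $\alpha>0$.
Define~$b$ by $f_2(n)=\alpha b+\sum_{m\in X}\alpha_mf_2(m)$. For large~$r$, the
point $(a,b)$ belongs to $\conv(B_1)$, so $n\in\conv(B_1\cup X)$. There are only
finitely many pairs $(n,X)$, so the claim follows.

By~\eqref{Eq:G2} and~\eqref{Eq:Conv}, each of the sets $g(x)=B_1\cup h_1(x)$ and
$B_2\cup h_2(x)$ is the orthogonal of the other. Hence they are regular closed.
By~\eqref{Eq:G1} and~\eqref{Eq:Conv}, $g(x\vee y)=g(x)\vee g(y)$ and
$g(x\wedge y)^\perp=g(x)^\perp\vee g(y)^\perp$. So~$g$ is a lattice embedding.
\end{proof}

\begin{theorem}\label{T:All}
Every finite lattice~$K$ embeds into $\DM(\cH,B)$, for some central hyperplane
arrangement~$\cH$ and some base region~$B$.
\end{theorem}

\begin{proof}
We may assume that~$K$ is nontrivial. Let~$N$ consist of distinct symbols~$q_j$,
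for $j\in\Ji K$, and~$p_m$, for $m\in\Mi K$. Define closure operators by
\begin{align*}
\psi_1(X)&=X\cup\setm{q_j}{p_m\in X\text{ whenever }j\nleq m}\,,\\
\psi_2(X)&=X\cup\setm{p_m}{q_j\in X\text{ whenever }j\nleq m}\,,
\end{align*}
and set $h_1(x)=\setm{q_j}{j\leq x}\cup\setm{p_m}{x\nleq m}$ and
$h_2(x)=N\setminus h_1(x)$. We have $j\leq x\vee y$ if{f} every $m\in\Mi K$ above
both~$x$ and~$y$ is above~$j$. This gives the first equation in~\eqref{Eq:G1}, and
the second one is dual. Taking $x=y$ yields~\eqref{Eq:G2}.

By symmetry and Lemma~\ref{L:Product}, it remains to realize~$\psi_1$. Identify~$N$
with the standard basis of~$\RR^N$. Let~$r_j$ be the number of $m\in\Mi K$ with
$j\nleq m$, and let~$A$ consist of the points
\[
b_j=(r_j+1)q_j-\sum_{m\colon j\nleq m}p_m\,,\quad\text{for }j\in\Ji K\,.
\]
Then~$q_j$ is the barycenter of~$b_j$ and the~$p_m$ with $j\nleq m$. Conversely,
suppose that $n\notin X$ and $n=\sum_k\alpha_kb_k+\sum_{u\in X}\beta_uu$, with
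nonnegative coefficients. The $q_k$-coordinate shows that $\alpha_k=0$ unless
$n=q_k$. The $n$-coordinate then shows that $n=q_j$ for some~$j$, with
$\alpha_j>0$. For $j\nleq m$, the $p_m$-coordinate forces $p_m\in X$. Hence
$n\in\psi_1(X)$.
\end{proof}

Consequently, a lattice quasi-identity holds in all $\DM(\cH,B)$ only if it holds
in all finite lattices. For bounded lattices we can also control the dimension. In
a rooted forest, we count each node among its own descendants.

\begin{lemma}\label{L:Forest}
Let~$N$ be a finite rooted forest, and let~$\psi(X)$ be the set of all nodes with a
descendant in~$X$. Then~$\psi$ is realizable in~$\RR^2$.
\end{lemma}

\begin{proof}
By adding a root, to be discarded at the end, we may assume that~$N$ is a tree. Let
$A=\set{a,a'}$ with $a=(-1,0)$ and $a'=(1,0)$. We place the nodes in the open upper
half-plane, and choose affine functionals~$\ell_n$, in such a way that
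\begin{enumerate}
\item[(1)] if~$m$ is a child of~$n$, then~$f(n)$ is interior to the triangle with
vertices $a$, $a'$, $f(m)$;
\item[(2)] $\ell_n$ is positive at the descendants of~$n$, and negative at~$a$,
at~$a'$, and at all other nodes.
\end{enumerate}
Start with the root at $(0,2)$ and the functional $(\xi,\eta)\mapsto\eta-1$.
Suppose that (1) and~(2) hold for the nodes placed so far, and that~$n$ is placed
while its children are not. Let $y=f(n)+\varepsilon(2f(n)-a-a')$, with
$\varepsilon>0$ so small that each functional already chosen has the same sign
at~$y$ as at~$f(n)$. The point~$f(n)$ is interior to the triangle with vertices
$a$, $a'$, $y$. Since $\ell_n(y)>\ell_n(f(n))$, the set~$A$ and all placed nodes lie
in the open half-plane $\ell_n<\ell_n(y)$.

Take a circle with center in that half-plane and tangent to its boundary at~$y$.
Place the children of~$n$ at distinct points of the circle close to~$y$. If they
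are close enough, then (1) holds, and (2) persists for the earlier functionals.
Moreover, the tangent at a child~$m$ then leaves~$A$, the earlier nodes, and the
other children strictly on the side of the center. Moving that tangent slightly
towards the center gives~$\ell_m$. This completes the induction.

By~(2), $f$ is one-to-one and the first condition of Definition~\ref{D:Real} holds.
The second one follows by iterating~(1).
\end{proof}

The description of a lattice by two orderings used below is related to the
representation of finite semidistributive lattices by Reading, Speyer, and
Thomas~\cite{RST}. Boundedness allows us to take both orderings to be finite
forests.

\begin{theorem}\label{T:Five}
Let $d\geq5$. Every finite bounded lattice embeds into $\DM(\cH,B)$ for some
central hyperplane arrangement~$\cH$ in~$\RR^d$. Hence no nontrivial lattice
identity holds in all those lattices.
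\end{theorem}

\begin{proof}
By Lemma~\ref{L:Sub} and~(D3), it suffices to embed a bounded ortholattice~$L$ into
$\Reg(E,\conv_E)$ for some finite $E\subseteq\RR^4$. We build a rooted forest~$N$
with a labeling $\lambda\colon N\to\Ji L$. There is one root for each label. A node
labeled~$j$ has one \emph{left child} labeled~$k$ for each $k\in\Gamma(j)$, and one
\emph{right child} labeled~$\tilde{k}$ for each $k\in\Gamma(\tj)$. Ranks decrease
along edges, so~$N$ is finite. Keeping only the edges to right (resp., left)
children gives a forest on~$N$; let~$\psi_1$ (resp., $\psi_2$) be the operator
associated with it in Lemma~\ref{L:Forest}. Write $\mu(n)=\widetilde{\lambda(n)}$
and set
\[
h_1(x)=\setm{n\in N}{\mu(n)\nleq x^\perp}\,,\qquad
h_2(x)=\setm{n\in N}{\lambda(n)\nleq x}\,.
\]
Both maps are one-to-one.

The label of a left child lies below that of its parent, so~$h_2(x)$ is
$\psi_2$-closed. Also $h_2(x\wedge y)=h_2(x)\cup h_2(y)$, which gives the second
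equation in~\eqref{Eq:G1}. By~\eqref{Eq:Key}, $h_2(x)$ contains
$N\setminus h_1(x)$. If $n\in h_1(x)\cap h_2(x)$, then $a_{\lambda(n)}\nleq x$,
again by~\eqref{Eq:Key}, so~$n$ has a left child in~$h_2(x)$. Repeating this step
leads from any node of~$h_2(x)$ to a node outside~$h_1(x)$. This gives the second
equation in~\eqref{Eq:G2}.

The first equations follow in the same way, after exchanging~$\lambda$ with~$\mu$,
left with right, and~$x$ with~$x^\perp$. Now apply Lemmas~\ref{L:Forest}
and~\ref{L:Product}.
\end{proof}

On the other hand, no single dimension suffices in Theorem~\ref{T:All}. The reason
is Carath\'eodory's Theorem, which also underlies Huhn's identities for lattices of
convex sets~\cite{Huhn}.

\begin{theorem}\label{T:Quasi}
For every central hyperplane arrangement~$\cH$ in~$\RR^d$, the lattice
$\DM(\cH,B)$ satisfies the quasi-identity
\[
\bigl(x_i\wedge x_k=a\text{ and }x_i\vee x_k=b
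\text{ whenever }1\leq i<k\leq d+2\bigr)\ \Longrightarrow\ a=b\,,
\]
which fails in the lattice~$\mathsf{M}_{d+2}$ of length two with $d+2$ atoms.
\end{theorem}

\begin{proof}
Suppose that the premise holds in $\Reg(E,\conv_E)$, where $E\subseteq\RR^{d-1}$,
with $a\neq b$. Then some vertex~$p$ of $\conv(b)$ lies outside~$a$. For $i\neq k$,
the set~$b$ is the closure of the union of the interiors $E\setminus x_i^\perp$ and
$E\setminus x_k^\perp$, so the vertex~$p$ belongs to one of them. Hence
$p\in x_i^\perp$ for at most one index~$i$.

Now $p\in E\setminus a\subseteq a^\perp$, so~$p$ lies in the convex hull of at
most~$d$ vertices of $\conv(a^\perp)$. Since $a^\perp=x_i^\perp\vee x_k^\perp$ for
$i\neq k$, each of those vertices is missing from at most one~$x_i^\perp$. Thus at
least two of the sets~$x_i^\perp$ contain them all, and therefore contain~$p$, a
contradiction.
\end{proof}

\section{Open problems}\label{S:Pbs}

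The embedding of Proposition~\ref{P:Graph} does not preserve the bounds. The
following part of \cite[Problem~2]{SW} is therefore not settled here.

\begin{problem}
Does every finite bounded ortholattice admit an \emph{ortholattice} embedding into
$\sR(G)$, for some finite graph~$G$?
\end{problem}

Regarding \cite[Problem~1]{SW}, our construction uses one plane for joins and
another one for meets, so it gives no information in smaller dimensions.

\begin{problem}
For $d\in\set{3,4}$, do the lattices $\DM(\cH,B)$, with~$\cH$ in~$\RR^d$, satisfy a
common nontrivial lattice identity?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Adar}
K.\,V. Adaricheva, \emph{Two embedding theorems for lower bounded lattices},
Algebra Universalis \textbf{36} (1996), 425--430.

\bibitem{Day77}
A. Day, \emph{Splitting lattices generate all lattices},
Algebra Universalis \textbf{7} (1977), 163--169.

\bibitem{Day79}
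A. Day, \emph{Characterizations of finite lattices that are bounded-homomorphic
images or sublattices of free lattices},
Canad. J. Math. \textbf{31} (1979), 69--78.

\bibitem{Day94}
A. Day, \emph{Congruence normality: the characterization of the doubling class of
convex sets}, Algebra Universalis \textbf{31} (1994), 397--406.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.\,B. Nation, \emph{Free Lattices},
Math. Surveys Monogr. \textbf{42}, Amer. Math. Soc., 1995.

\bibitem{Huhn}
A.\,P. Huhn, \emph{On non-modular $n$-distributive lattices. I. Lattices of convex
sets}, Acta Sci. Math. (Szeged) \textbf{52} (1988), 35--45.

\bibitem{McCo}
T. McConville, \emph{Lattice structure of Grid-Tamari orders},
J. Combin. Theory Ser.~A \textbf{148} (2017), 27--56. arXiv:1504.05213.

\bibitem{Read}
N. Reading, \emph{Lattice and order properties of the poset of regions in a
hyperplane arrangement}, Algebra Universalis \textbf{50} (2003), 179--205.

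\bibitem{RST}
N. Reading, D.\,E. Speyer, and H. Thomas, \emph{The fundamental theorem of finite
semidistributive lattices}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~59.

\bibitem{Repn}
V.\,B. Repnitski\u{\i}, \emph{On finite lattices which are embeddable in
subsemigroup lattices}, Semigroup Forum \textbf{46} (1993), 388--397.

\bibitem{SWsub}
L. Santocanale and F. Wehrung, \emph{Sublattices of associahedra and permutohedra},
Adv. in Appl. Math. \textbf{51} (2013), 419--445. arXiv:1103.3488.

\bibitem{SWext}
L. Santocanale and F. Wehrung, \emph{The extended permutohedron on a transitive
binary relation}, European J. Combin. \textbf{42} (2014), 179--206.
arXiv:1211.2301.

\bibitem{SW}
L. Santocanale and F. Wehrung, \emph{Lattices of regular closed subsets of closure
spaces}, arXiv:1307.1480 (2013). Statement numbers refer to the arXiv version.

\bibitem{SWeq}
L. Santocanale and F. Wehrung, \emph{The equational theory of the weak Bruhat order
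on finite symmetric groups}, J. Eur. Math. Soc. \textbf{20} (2018), no.~8,
1959--2003.

\bibitem{WeSe}
F. Wehrung and M.\,V. Semenova, \emph{Sublattices of lattices of convex subsets of
vector spaces}, Algebra and Logic \textbf{43} (2004), 145--161.

\end{thebibliography}

\end{document}
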